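\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Quilted strips, Liouville flows, and Floer homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quilts, Lagrangian correspondences, geometric composition, Floer homotopy theory, Liouville manifolds}

\begin{abstract}
We study geometric composition of closed exact Lagrangian correspondences between stably framed Liouville manifolds. By rescaling with a Liouville flow we show that, after a stabilization, every embedded composition can be deformed to a product on an arbitrarily large region by a Hamiltonian isotopy. It follows that the composition theorem of Wehrheim and Woodward holds for Floer homotopy types, together with their action filtrations. For immersed compositions whose sheets are ordered by action, the same deformation exhibits the quilted Floer homotopy type as an iterated extension of the homotopy types of the sheets.
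\end{abstract}

\maketitle

\section{Introduction}

Isomorphisms in Floer theory are usually obtained by degenerating the domains of pseudoholomorphic curves. In the theory of quilts the basic instance is the composition theorem of Wehrheim and Woodward \cite{WWcomp}: if two adjacent Lagrangian correspondences have embedded geometric composition, then the strip between them can be shrunk to width zero without changing Floer homology. This theorem makes Floer homology an invariant of morphisms in the symplectic category, and it underlies the functoriality results of \cite{WWfun,MWW}.

Floer homology only involves moduli spaces of dimensions zero and one. The \emph{Floer homotopy type}, proposed by Cohen, Jones and Segal \cite{CJS} and constructed in the exact case by Large \cite{Large}, is a spectrum built from the moduli spaces of all dimensions, with their corners and framings. Here we lift the composition theorem to this spectrum, which we denote by $\F$. A \emph{brane} is an exact Lagrangian equipped with the data needed to define $\F$ (see Section \ref{sec:floer}).

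\begin{theorem}\label{main}
Let $L_{i,i+1}\subset M_i^-\times M_{i+1}$, for $i\in\Z/n$ and $n\ge 2$, be closed branes between stably framed Liouville manifolds. Suppose that the composition $L_{02}=L_{01}\circ L_{12}$ is embedded. Then $L_{02}$ inherits a brane structure, and there is an equivalence of spectra
\[
\F(L_{01},L_{12},L_{23},\ldots)\ \simeq\ \F(L_{02},L_{23},\ldots).
\]
When the generators are nondegenerate, it respects the action filtrations.
\end{theorem}

In particular, composition preserves the Steenrod operations on quilted Floer cohomology, and every generalized homology theory applied to $\F$. Only $M_1$ needs to be framed; for the other manifolds a stable polarization is enough.

The proof does not shrink any strip. Both sides of the theorem come from a Lagrangian $L\subset X\times Y$, a Lagrangian $\Lambda\subset Y$, and their composition $R\subset X$. We first enlarge $Y$ so that $\Lambda$ becomes a sphere. We then move $L$ by a Hamiltonian isotopy, without changing $R$, until it agrees with the product of $R$ and a cotangent fibre of $\Lambda$ over as large a ball in $Y$ as we like (Lemma \ref{normal}). At that point the moduli spaces on the two sides are \emph{equal}. So in this setting the composition theorem is a consequence of Hamiltonian invariance. The method also applies to immersed compositions which are unions of embedded sheets $R_1,\ldots,R_m$ ordered by action. For these it gives a tower of spectra whose successive cofibres are the Floer homotopy types of the $R_j$ (Theorem \ref{general}).

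On the level of homology, Lekili and Lipyanskiy \cite{LL} gave a second proof of the composition theorem, using a quilt with a Y-shaped seam. Immersed compositions were treated with bounding cochains by Fukaya \cite{Fukaya} and Gao \cite{Gao}, and the bubbling caused by strip shrinking was analysed by Bottman and Wehrheim \cite{BW}. A composition theorem for microsheaves is due to Li, Nadler and Shende \cite{LNS}. Two of our devices are borrowed. Deformations with a constant action spectrum were used to compare Floer homology with generating functions by Viterbo \cite{Viterbo} and by Milinkovi\'c and Oh \cite{MO}. Stabilization and rescaling by the Liouville flow are central to the work of Nadler and Shende \cite{NS}.

The scope of the results should be made clear. We use the construction of $\F$ for ordinary strips as a black box (Theorem \ref{large}). We do not treat non-exact manifolds, noncompact correspondences or general immersed compositions, and we do not construct a spectral version of the symplectic 2-category.

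Section \ref{sec:floer} defines the spectra and proves that they are unchanged by stabilization. Section \ref{sec:flow} constructs the isotopy and proves the theorems. Section \ref{sec:mod} explains what the isotopy does to the marked quilted lines of Ma'u \cite{Mau}, which govern $A_\infty$ $n$-modules.

\section{Floer homotopy types of quilted strips}\label{sec:floer}

Liouville manifolds $(X,\lambda)$ are complete and of finite type, and $X^-$ denotes $(X,-\lambda)$. We write $B_c$ for the open ball of radius $c$ about the origin of $\C^k$.

\begin{definition}
A \emph{polarization} of $X$ is a Lagrangian subbundle $P\subset TX\oplus\C^r$, where we are free to increase $r$ by adding copies of $\R\subset\C$. A \emph{framing} is a polarization together with a trivialization of $P$. A \emph{brane} in a polarized manifold is a properly embedded Lagrangian $L$, together with a primitive $f_L$ of $\lambda|_L$ and a homotopy of Lagrangian subbundles from $TL\oplus\R^r$ to $P|_L$. A brane is \emph{closed} if it is compact, and \emph{conical} if $f_L=0$.
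\end{definition}

An \emph{isotopy} of closed branes is a smooth family of all these data. It is induced by a compactly supported Hamiltonian isotopy. A closed brane becomes conical if we subtract from $\lambda$ the differential of a compactly supported extension of $f_L$.

\begin{example}\label{diag}
The diagonal $\Delta\subset M\times M^-$ of a polarized manifold is a conical brane. Its stable tangent bundle is $P\otimes\Delta_\C\subset P\otimes(\C\times\C^-)$, and we fix once and for all a path of Lagrangian planes from $\Delta_\C$ to $\R^2$.
\end{example}

\subsection{Ordinary strips}
Let $K$ be a conical brane and $L$ a closed brane in $X$. The \emph{action} of $x\in K\cap L$ is $f_L(x)$. Let $J=(J_t)$ be a family of compatible almost complex structures, cylindrical and independent of $t$ outside a compact set. We orient $J$-holomorphic strips with boundary on $K$ and $L$ so that a strip from $x$ to $y$ has energy $f_L(x)-f_L(y)$. The next statement is the input we take from Floer homotopy theory. It is due to Large; see also \cite{PS}, and \cite{Blakey} for the present hypotheses, and \cite{CJS,AB} for the passage from flow categories to spectra.

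\begin{theorem}[\cite{Large}]\label{large}
Suppose that $K$ and $L$ are transverse and that $J$ is regular.
\begin{enumerate}
\item Gluing makes the compactified moduli spaces of strips into smooth manifolds with corners. The linearized operators and the brane structures give them stable framings, and they form a framed flow category. The associated finite spectrum $\F(K,L)$ has one cell for each point of $K\cap L$, and its cellular chain complex is the Floer complex.
\item For a Hamiltonian isotopy of $L$, or a change of $J$ and of the auxiliary choices, the continuation moduli spaces form a framed flow bimodule. The induced map of spectra lifts the usual continuation map.
\end{enumerate}
\end{theorem}

Suppose that $-\infty\le a<b\le\infty$ are not actions. The points with action in $(a,b)$ span a flow category, whose spectrum we denote by $\F_{(a,b)}(K,L)$. Since strips decrease the action, there are cofibre sequences
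\begin{equation}\label{cofib}
\F_{(-\infty,a)}(K,L)\to\F_{(-\infty,b)}(K,L)\to\F_{(a,b)}(K,L).
\end{equation}
The spectra $\F_{(-\infty,a)}$ form the \emph{action filtration}. If $K$ and $L$ are not transverse, we first perturb $L$ slightly. The proof of the next lemma shows that the perturbation does not matter.

\begin{lemma}\label{inv}
Let $L_t$ be an isotopy of closed branes, and let $a_t<b_t$ vary continuously without ever being actions of $K\cap L_t$. Then $\F_{(a_t,b_t)}(K,L_t)$ is independent of $t$ up to equivalence. If each $L_t$ is transverse to $K$ and the set of actions is constant, then $\F(K,L_t)$ is independent of $t$ as a filtered spectrum.
\end{lemma}

\begin{proof}
It suffices to work on a short interval of parameters. There we may take $a$ and $b$ to be constant, at distance more than some $\eps>0$ from all actions. After shrinking the interval, the energy estimate for continuation strips shows that they raise the action by less than $\eps$. So the continuation bimodule respects the subcategories of action less than $a$ and of action less than $b$, and it induces a map on $\F_{(a,b)}$. On integral homology this is the classical continuation isomorphism in the action interval $(a,b)$. A homology isomorphism of finite spectra is an equivalence. For the last statement, apply this argument simultaneously to one level in each gap between consecutive actions.
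\end{proof}

Of the two paths $e^{\pm i\pi t/2}\R^k$ from $\R^k$ to $i\R^k$, one makes the origin a generator of degree zero for the pair $(\R^k,i\R^k)$. We call it \emph{the quarter turn}.

\subsection{Quilted strips}
Consider a cylinder cut by $n$ parallel seams into strips labelled by $M_0,\ldots,M_{n-1}$, with seam conditions in closed branes $L_{i,i+1}\subset M_i^-\times M_{i+1}$. When $M_0$ is a point this is a quilted strip. Folding each strip along its middle line turns a quilted map into an ordinary strip in $\prod_i (M_i\times M_i^-)$, with one boundary on the diagonals and the other on the correspondences.

\begin{definition}
The \emph{quilted Floer homotopy type} of the sequence is
\[
\F(L_{01},\ldots,L_{n-1,0}):=\F\Big(\prod_i\Delta_{M_i},\ \prod_i L_{i,i+1}\Big).
\]
\end{definition}

Its homology is the quilted Floer homology of \cite{WWquilt}.

\subsection{Geometric composition}
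From now on $X$ is polarized, $Y$ is framed, $\Lambda\subset Y$ is a conical brane, and $L\subset X\times Y$ is a closed brane transverse to $X\times\Lambda$. Then $G=L\cap(X\times\Lambda)$ is a closed manifold, and its projection to $X$ is a Lagrangian immersion.

\begin{definition}\label{ordered}
The composition of $L$ with $\Lambda$ is \emph{ordered} if $G$ is a disjoint union of closed manifolds $G_1,\ldots,G_m$ such that:
\begin{enumerate}
\item each $G_j$ projects diffeomorphically onto a submanifold $R_j\subset X$, called a \emph{sheet};
\item the primitives $f_j:R_j\to\R$ induced by $f_L$ satisfy $f_i<f_j$ on $R_i\cap R_j$ whenever $i<j$.
\end{enumerate}
If $m=1$ the composition is \emph{embedded}, and we write $R_1=L\circ\Lambda$.
\end{definition}

The sheets need not be connected, and they need not meet each other transversely. The usual composition of correspondences is $L_{01}\circ L_{12}=(L_{01}\times L_{12})\circ\Delta_{M_1}$, and it is embedded in our sense exactly when it is embedded in the sense of \cite{WWcomp}.

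Each sheet is a brane. To see this, let $(x,y)\in G_j$, and consider the Lagrangian subspaces of $T_xX\oplus T_yY$ which are transverse to $T_xX\oplus T_y\Lambda$ and have reduction $T_xR_j$. They are the graphs of the quadratic forms on $T_xR_j\oplus iT_y\Lambda$ that vanish on $T_xR_j$, so they form a contractible space. Together with the quarter turn, this gives canonical homotopies of Lagrangian subbundles
\begin{equation}\label{induced}
TL|_{G_j}\ \simeq\ TR_j\oplus iT\Lambda\ \simeq\ TR_j\oplus T\Lambda .
\end{equation}
The brane structures of $L$ and $\Lambda$ turn \eqref{induced} into a stable homotopy from $TR_j\oplus P_Y$ to $P_X\oplus P_Y$. As $P_Y$ is trivialized, this is a brane structure on $R_j$. It varies continuously with $L$.

Finally, if $K\subset X$ is a conical brane, then $L\cap(K\times\Lambda)$ is the disjoint union of the sets $K\cap R_j$, with the same actions. This intersection is transverse if and only if $K$ is transverse to every sheet.

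\subsection{Stabilization}
Give $\C^k$ any framing and $\R^k$ any brane structure, and transport the latter to $i\R^k$ by the quarter turn. If $K$ and $L$ are branes in $X$, we refer to the resulting structures on $X\times\C^k$, $K\times\R^k$ and $L\times i\R^k$ as \emph{product structures}.

\begin{lemma}\label{stab}
Let $K$ be a conical brane and $L$ a closed brane in $X$, meeting transversely, and let $k\ge0$. There is a compact set $Z\subset X\times\C^k$ with the following property. Let $K'$ be a conical brane and $L'$ a closed brane in a polarized Liouville manifold $X'$, and let $\iota:U\to X'$ be an open symplectic embedding of a neighbourhood of $Z$. Suppose that:
\begin{enumerate}
\item $\iota^{-1}(K')=(K\times\R^k)\cap U$ and $\iota^{-1}(L')=(L\times i\R^k)\cap U$;
\item the polarization and the two homotopies of Lagrangian subbundles pull back to product structures, up to homotopy;
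\item the points of $K'\cap L'$ with action in $[a,b]$ are the points $\iota(x,0)$ for $x\in K\cap L$, and $\iota(x,0)$ has action $f_L(x)\in(a,b)$.
\end{enumerate}
Then $\F_{(a,b)}(K',L')\simeq\F(K,L)$ as filtered spectra.
\end{lemma}

The essential point is that $Z$ does not depend on $X'$, $K'$ or $L'$.

\begin{proof}
Choose a regular family $J_t$ for $(K,L)$, and a compatible structure $J_\infty$ on $X$ that agrees with it outside a compact neighbourhood $X_0$ of $L$. On $X\times\C^k$ choose a family of the form
\[
\wt J_t(x,w)=J_{t,w}(x)\oplus i,
\]
where $J_{t,w}=J_t$ for $|w|\le1$, and $J_{t,w}=J_\infty$ outside $Z_0=X_0\times\overline{B}_2$. The metric defined by $J_\infty\oplus i$ has bounded geometry. The Lagrangians $K\times\R^k$ and $L\times i\R^k$ are tame, and outside $Z_0$ they are a positive distance apart. The monotonicity lemma \cite[4.3.1 and 4.7.2]{Sikorav} therefore gives $r,\hbar>0$ as follows. A nonconstant holomorphic curve which passes through the centre of an $r$-ball disjoint from $Z_0$, is proper in that ball, and has its boundary on the two Lagrangians, has area at least $\hbar$.

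Let $E$ be the largest difference of actions in $K\cap L$, and choose an integer $q>E/\hbar$. Let $Z$ be the set of points at distance at most $2(q+1)r$ from $Z_0$.

Given $\iota$, extend $\iota_*\wt J_t$ from $\iota(Z)$ to a family $J'_t$ on $X'$. A $J'$-strip from $\iota(x,0)$ to $\iota(y,0)$ has energy at most $E$, by (3). If it left the interior of $\iota(Z)$, it would pass through points at distances $2r,4r,\ldots,2qr$ from $Z_0$. The $r$-balls about these points are disjoint, so by (1) its energy would be at least $q\hbar>E$. Hence the strip has the form $\iota\circ(u,v)$. The component $v$ is a holomorphic strip in $\C^k$ with boundary on $\R^k$ and $i\R^k$, converging to $0$ at both ends. Its area is zero by Stokes' theorem. So $v=0$, and $u$ is $J$-holomorphic. Conversely, the same estimate shows that $(u,0)$ lies in $Z$ for every $J$-strip $u$. The moduli spaces of the two flow categories are thus identical.

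The linearized operator at $(u,0)$ is the direct sum of the operator at $u$ and the standard Cauchy--Riemann operator with boundary conditions $(\R^k,i\R^k)$, which is invertible. So these strips are regular. Every other strip has an end outside $\iota(Z)$, and a small perturbation of $L'$ and $J'$ away from $\iota(Z)$ makes all the data regular.

Choose the auxiliary data for gluing to be products on $Z$. Then pregluing and the Newton iteration preserve the condition $v=0$, so the smooth structures agree. By (2), the data defining the framings differ by one fixed invertible summand, whose generator has degree zero. So the two framed flow categories are equivalent, by an equivalence which preserves actions.
\end{proof}

\section{Connection with Liouville flows}\label{sec:flow}

For a compactly supported function $k$ on $X$, let $\rho^k_s$ be the time $\log s$ flow of the Liouville vector field of $\lambda_X-dk$. It is defined for all $s>0$, and it multiplies $\lambda_X-dk$ by $s$. We first recall how $k$ can be fitted to a given Lagrangian.

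Let $R\subset X$ be a closed brane, and identify a neighbourhood of $R$ with a disc bundle in $T^*R$. The form $\lambda_X-\lambda_{\mathrm{can}}$ is closed there, and it restricts to $df_R$ on $R$. So it equals $d\kappa$ for a function $\kappa$ with $\kappa|_R=f_R$.

\begin{definition}
The function $k$ is \emph{adapted} to $R$ if $k=\kappa$ near $R$.
\end{definition}

In that case the flow extends a small disc bundle to an open symplectic embedding $T^*R\subset X$, on which $\rho^k_s$ multiplies covectors by $s$. In particular $\rho^k_s$ fixes $R$ pointwise.

\subsection{Reduction to spheres}
For the rest of this section the composition of $L$ with $\Lambda$ is ordered, with sheets $R_1,\ldots,R_m$ of dimension $d$.

\begin{lemma}\label{sphere}
Let $K\subset X$ be a conical brane transverse to the sheets. There are a framed Liouville manifold $Y'$, a conical brane $\Lambda'\subset Y'$ and a closed brane $L'\subset X\times Y'$ such that:
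\begin{enumerate}
\item $\Lambda'$ is a sphere of dimension $N>d$, and near it $\lambda_{Y'}$ is the canonical form of $T^*\Lambda'$;
\item the composition of $L'$ with $\Lambda'$ is ordered, and its sheets are the branes $R_1,\ldots,R_m$;
\item $\F(K\times\Lambda,L)\simeq\F(K\times\Lambda',L')$ as filtered spectra.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $l>d+\dim\Lambda+1$ and put $N=\dim\Lambda+l$. Since $Y$ is framed, the brane structure stably trivializes $T\Lambda$. Embed $\Lambda$ in $\R^N$. Its normal bundle is then stably trivialized, and its rank is in the stable range, so it is trivialized. A tubular neighbourhood gives an open embedding
\begin{equation}\label{tube}
\Lambda\times\R^l\subset\R^N\subset S^N
\end{equation}
which induces the given stable trivialization.

Frame $T^*S^l$ by the standard stable trivialization of $TS^l$, so that the zero section is a brane. Take a chart $\R^l\subset S^l$. Identify $T^*\R^l$ with $\C^l$ so that the fibre $T^*_0S^l$ becomes $\R^l$ and the zero section becomes $i\R^l$. Make the fibre a conical brane by reversing the quarter turn.

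Let $Z\subset X\times Y\times\C^l$ be the compact set given by Lemma \ref{stab} for the pair $(K\times\Lambda,L)$. Choose a Liouville domain $Y_1\subset Y\times T^*S^l$ whose interior contains the projections of $Z$ and of
\[
L':=L\times S^l .
\]
The Liouville form vanishes on $\Lambda_1=(\Lambda\times T^*_0S^l)\cap Y_1$, so this is a compact Lagrangian with Legendrian boundary. By \eqref{tube} it is also a codimension zero submanifold of $S^N$.

Build $S^N$ from $\Lambda_1$ by attaching handles. For each of them attach a Weinstein handle \cite{Weinstein} of the same index to the Liouville domain, along the same sphere and with the complexified normal framing. The real part of the standard Weinstein handle is an $N$-dimensional handle on which the Liouville form vanishes, so the Lagrangian extends at each step. (These are the coupled handle attachments of \cite{EGL}.) Let $Y'$ be the completion of the result. It contains a conical sphere $\Lambda'=S^N$ with $\Lambda'\cap Y_1=\Lambda_1$, and it deformation retracts onto $Y_1\cup\Lambda'$.

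Using the brane structure of $\Lambda_1$, homotope the framing of $Y_1$ so that its polarization equals $T\Lambda_1\oplus\R^r$ along $\Lambda_1$. By the choice of \eqref{tube}, its trivialization extends to $TS^N\oplus\R^r$. So the framing extends to $Y'$ and the brane structure extends to $\Lambda'$. Lastly, subtract from $\lambda_{Y'}$ the differential of a function adapted to $\Lambda'$, and subtract that function from $f_{L'}$. It vanishes on $\Lambda'$, so no action changes. This proves (1).

We have $L'\cap(X\times\Lambda')=G\times\{0\}$, transversely. The new summand in \eqref{induced} is the quarter turn from $\R^l$ to $i\R^l$, so the sheets keep their brane structures. This is (2). Statement (3) is Lemma \ref{stab}, with $(a,b)=(-\infty,\infty)$ and $U=X\times\big(\operatorname{int}Y_1\cap(Y\times\C^l)\big)$.
\end{proof}

\subsection{Compositions as products}
We now assume that $\Lambda$ is a sphere as in Lemma \ref{sphere}(1), so that $T^*\Lambda\subset Y$. Given a chart $\R^N\subset\Lambda$, write $(\xi,\eta)$ for the coordinates on $T^*\R^N$, so that $\lambda_Y=\eta\,d\xi$. Identify $T^*\R^N$ with $\C^N$ so that the zero section is $\R^N$ and the fibre $\{\xi=0\}$ is $i\R^N$.

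We also write $\rho_s^k$ for the flow of $\lambda_X-dk+\lambda_Y$ on $X\times Y$. It preserves $X\times\Lambda$. The Lagrangians $\rho_s^k(L)$ form an isotopy of closed branes, with primitives $s(f_L-k)\circ(\rho_s^k)^{-1}+k$. They are transverse to $X\times\Lambda$, and their sheets are the $\rho_s^k(R_i)$. For $x\in R_i$, the primitive of the $i$-th sheet at $\rho_s^k(x)$ is
\begin{equation}\label{action}
s\,\big(f_i(x)-k(x)\big)+k\big(\rho_s^k(x)\big).
\end{equation}
If $k$ is adapted to $R_j$, then the $j$-th sheet is $R_j$, with primitive $f_j$, for every $s$.

Everything else will follow from the next lemma.

\begin{lemma}\label{normal}
Fix $j$, a function $k$ adapted to $R_j$, and $c>0$. There is a chart $\R^N\subset\Lambda$ such that, for all large $s$, the brane $\rho_s^k(L)$ is isotopic to a brane $\wt L$ with
\[
\wt L\cap(X\times B_c)=R_j\times(i\R^N\cap B_c).
\]
The isotopy stays transverse to $X\times\Lambda$, and it changes neither the sheets nor their primitives.
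\end{lemma}

\begin{proof}
\emph{Step 1: moving $G_j$ over the origin.}
Since $N>d$, the projection of $G$ to the sphere $\Lambda$ misses a point, and so lies in a chart $\R^N$. Each $G_i$ is then the graph of a map $g_i:R_i\to\R^N$. Extend $g_j$ to a compactly supported map $g:X\to\R^N$. For $i\neq j$ we have $g\neq g_i$ at every point of $R_i\cap R_j$, because $G_i$ and $G_j$ are disjoint. Since $N>d$, a generic perturbation of $g$ away from $R_j$ achieves $g\ne g_i$ at every point of $R_i$.

Consider the Hamiltonian
\[
H(x,\xi,\eta)=\pm\chi(\xi,\eta)\,\langle\eta,g(x)\rangle ,
\]
where $\chi$ is compactly supported in $T^*\R^N$ and equals $1$ near a sufficiently large ball in the zero section. It vanishes on $X\times\Lambda$. With the appropriate sign, its vector field along $X\times\Lambda$ is $-\chi\, g(x)\cdot\partial_\xi$. So its flow preserves $X\times\Lambda$ and the projection $X\times\Lambda\to X$. The Liouville form also vanishes on this vector field along $X\times\Lambda$, so the flow changes neither the sheets nor their primitives. At time one it replaces each $g_i$ by $g_i-g$.

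The image of this isotopy under $\rho_s^k$ has constant sheets and primitives as well, by \eqref{action}. So we may assume that $g_j=0$ and that the other $g_i$ vanish nowhere. After rescaling the chart, we may also assume that $|g_i|>c+1$ for $i\ne j$.

\smallskip
\emph{Step 2: a generating function near $G_j$.}
Write $(q,p)$ for points of $T^*R_j\subset X$. Transversality to $X\times\Lambda$ says that $\eta|_L$ is a submersion along $G_j$. So for some $\eps>0$ the map $(q,\eta)$ is a diffeomorphism from a neighbourhood $V$ of $G_j$ in $L$ onto $R_j\times\{|\eta|<\eps\}$. On $V$ put
\[
h=f_L-k-\langle\eta,\xi\rangle,\qquad\text{so that}\qquad dh=p\,dq-\xi\,d\eta .
\]
Thus $V$ is the graph $\{p=\partial_qh,\ \xi=-\partial_\eta h\}$ of the function $h(q,\eta)$. Along $G_j$ we have $f_L=k$ and $\xi=0$. Hence
\begin{equation}\label{quadratic}
h(q,0)=0,\qquad \partial_\eta h(q,0)=0 .
\end{equation}
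The compact set $L\smallsetminus V$ is disjoint from $X\times\{|\xi|\le c+1,\ \eta=0\}$, by Step 1. So for some $\eps'>0$ it is disjoint from $X\times\{|\xi|\le c+1,\ |\eta|\le\eps'\}$.

\smallskip
\emph{Step 3: rescaling.}
The map $\rho_s^k$ multiplies $p$ and $\eta$ by $s$ and fixes $q$ and $\xi$. Therefore $\rho_s^k(V)$ is the graph of
\[
h_s(q,\eta)=s\,h(q,\eta/s),\qquad |\eta|<s\eps .
\]
By \eqref{quadratic}, $h_s$ tends to zero in $C^1$ on $\{|\eta|\le c+1\}$ as $s\to\infty$. Moreover, once $s\eps'>c+1$, the set $\rho_s^k(L\smallsetminus V)$ is disjoint from
\[
W=X\times\{|\xi|\le c+1,\ |\eta|\le c+1\}.
\]

Let $\beta(\eta)$ be a cut-off function, equal to $1$ for $|\eta|\le c$ and supported in $|\eta|<c+1$. For $0\le t\le1$, replace $\rho_s^k(V)$ by the graph of $(1-t\beta)h_s$. For large $s$ the part that moves lies in $W$, so the resulting Lagrangians are embedded. They are exact, and their primitives change only over the support of $\beta$. The functions $(1-t\beta)h_s$ satisfy \eqref{quadratic}. So their graphs meet $X\times\Lambda$ transversely in $R_j\times\{0\}$, where the primitive is still $f_j$. At $t=1$ the function vanishes for $|\eta|\le c$, and its graph there is $R_j\times\{\xi=0\}$. This is the required brane $\wt L$.
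\end{proof}

We can now prove the general form of the composition theorem.

\begin{theorem}\label{general}
Let $X$ be a polarized and $Y$ a framed Liouville manifold. Let $K\subset X$ and $\Lambda\subset Y$ be conical branes, and let $L\subset X\times Y$ be a closed brane.
\begin{enumerate}
\item If the composition of $L$ with $\Lambda$ is embedded, then
\[
\F(K\times\Lambda,L)\simeq\F(K,L\circ\Lambda).
\]
If $K$ is transverse to $L\circ\Lambda$, this is an equivalence of filtered spectra.
\item If the composition is ordered, with sheets $R_1,\ldots,R_m$, then there are maps of spectra
\[
0=F_0\to F_1\to\cdots\to F_m\simeq\F(K\times\Lambda,L)
\]
such that the cofibre of $F_{j-1}\to F_j$ is equivalent to $\F(K,R_j)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Moving $L$ by $\phi\times\mathrm{id}$, for a Hamiltonian diffeomorphism $\phi$ of $X$, moves all sheets by $\phi$ and keeps them ordered. So we may assume that $K$ is transverse to the sheets. By Lemma \ref{sphere} we may assume that $\Lambda$ is a sphere as above. Apply Lemma \ref{stab} to each pair $(K,R_j)$ and to $\C^N$, and choose $c$ so large that $X\times B_c$ contains the resulting compact sets.

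(1) Put $R=L\circ\Lambda$ and let $k$ be adapted to $R$. Follow the isotopy $\rho_s^k(L)$ from $s=1$ to a large value of $s$, and then the isotopy of Lemma \ref{normal}. The composition is $R$ throughout, with the same primitive. So Lemma \ref{inv} gives a filtered equivalence
\[
\F(K\times\Lambda,L)\simeq\F(K\times\Lambda,\wt L).
\]
In $U=X\times B_c$ the Lagrangians $K\times\Lambda$ and $\wt L$ are $K\times\R^N$ and $R\times i\R^N$. The brane structure induced on $R$ varies continuously along the isotopy. At its end the first homotopy in \eqref{induced} is constant, which means that the structures on $U$ are product structures. Lemma \ref{stab} now gives a filtered equivalence $\F(K\times\Lambda,\wt L)\simeq\F(K,R)$.

(2) For each $j$ we choose a function $k_j$, adapted to $R_j$, such that
\[
k_j>f_i\ \text{ on }R_i\text{ for }i<j,\qquad k_j<f_i\ \text{ on }R_i\text{ for }i>j .
\]
These conditions are convex. By Definition \ref{ordered}(2) they can be met near any point of $X$, and they are met near $R_j$ by the function $\kappa$. Away from the sheets they are met by $0$. So $k_j$ exists, by a partition of unity.

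Let $\delta>0$ be a margin by which all these inequalities hold, and let $C$ bound all the $|k_j|$. Choose $s$ so large that $A:=s\delta/2>C$ and that Lemma \ref{normal} applies for every $j$. Put $L_j=\rho_s^{k_j}(L)$. By \eqref{action}, a point of $L_j\cap(K\times\Lambda)$ on the $i$-th sheet has action less than $-A$ if $i<j$, in $(-A,A)$ if $i=j$, and greater than $A$ if $i>j$. As in (1), Lemmas \ref{normal}, \ref{inv} and \ref{stab} give
\begin{equation}\label{graded}
\F_{(-A,A)}(K\times\Lambda,L_j)\simeq\F(K,R_j).
\end{equation}

Next let $k=(1-t)k_j+tk_{j+1}$ for $0\le t\le 1$, so that $\rho_s^k(L)$ is an isotopy from $L_j$ to $L_{j+1}$. On $R_i$ we have
\[
f_i-k\le-t\delta\ \text{ if } i\le j,\qquad f_i-k\ge(1-t)\delta\ \text{ if } i\ge j+1 .
\]
By \eqref{action}, the level $(1-2t)A$ is at distance at least $A-C>0$ from every action. So Lemma \ref{inv} gives
\begin{equation}\label{link}
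\F_{(-\infty,A)}(K\times\Lambda,L_j)\simeq\F_{(-\infty,-A)}(K\times\Lambda,L_{j+1}).
\end{equation}

Define $F_0=0$ and $F_j=\F_{(-\infty,A)}(K\times\Lambda,L_j)$. The brane $L_1$ has no actions below $-A$. So \eqref{cofib}, \eqref{graded} and \eqref{link} give cofibre sequences $F_{j-1}\to F_j\to\F(K,R_j)$ for $1\le j\le m$. The brane $L_m$ has no actions above $A$, and it is isotopic to $L$. Hence $F_m\simeq\F(K\times\Lambda,L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{general}(1) with
\[
X=\prod_{i\ne1}(M_i\times M_i^-),\qquad K=\prod_{i\neq1}\Delta_{M_i},\qquad Y=M_1\times M_1^-,\qquad \Lambda=\Delta_{M_1},
\]
and $L=\prod_iL_{i,i+1}$. The composition $L\circ\Lambda$ is embedded, and it is the product of $L_{02}$ with the remaining correspondences. The homotopy \eqref{induced} can be taken constant on those remaining factors, so this is an equality of branes. The two sides of Theorem \ref{general}(1) are then the two quilted Floer homotopy types.
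\end{proof}

\subsection{Special cases: adjoints and products}

In the symplectic category of \cite{WWfun}, morphisms are sequences of correspondences modulo embedded composition. Theorem \ref{main} says that $\F$ is well defined on cyclic sequences of closed branes modulo this relation. Theorem \ref{general} also has consequences whose statements involve no quilts.

\begin{corollary}
Let $X$ and $Y$ be framed, and let $K\subset X$ and $\Lambda\subset Y$ be conical branes.
\begin{enumerate}
\item If a closed brane $L\subset X\times Y$ has embedded compositions $L\circ\Lambda\subset X$ and $K\circ L\subset Y$, then $\F(K,L\circ\Lambda)\simeq\F(\Lambda,K\circ L)$.
\item If $R\subset X$ and $S\subset Y$ are closed branes and $S$ is transverse to $\Lambda$, then $\F(K\times\Lambda,R\times S)$ is an iterated extension of suspensions of $\F(K,R)$, one for each point of $\Lambda\cap S$.
\end{enumerate}
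\end{corollary}

\begin{proof}
In (1), both spectra are equivalent to $\F(K\times\Lambda,L)$. In (2), perturb $S$ so that the points of $\Lambda\cap S$ have distinct actions. The composition of $R\times S$ with $\Lambda$ is then ordered. Its sheets are copies of $R$, whose brane structures differ from the given one by a constant loop of Lagrangian subspaces. Such a change suspends the spectrum.
\end{proof}

\section{$A_\infty$ $n$-modules}\label{sec:mod}

The operations $\mu^{\mathbf r|1}$ of an $A_\infty$ $n$-module are indexed by quilted lines with $\mathbf r$ markings \cite{Mau}. In Floer theory they count holomorphic quilts on these domains, with the correspondence on a line changing at each marking. We close by observing that the brane $\wt L$ trivializes a composition in all of these moduli spaces at once.

Suppose that two adjacent lines carry no markings and are labelled by $L_{01}$ and $L_{12}$, with embedded composition $R=L_{02}\subset X=M_0^-\times M_2$. Fold the strip between them in half. It becomes an extra page with target $Y$, attached along the line where the strips labelled $M_0$ and $M_2$ now meet. Its free edge is labelled by $\Lambda$, and the line itself by $L\subset X\times Y$. Replace $(Y,\Lambda,L)$ by the output $(Y,\Lambda,\wt L)$ of Lemmas \ref{sphere} and \ref{normal}, and use an almost complex structure on $Y$ that is standard on $B_c$. Since $\wt L\cap(X\times\Lambda)=R\times\{0\}$, the page converges to $0\in B_c$ at both ends.

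\begin{proposition}\label{page}
Let $v:\R\times[0,1]\to Y$ be holomorphic, with area less than $\pi c^2/18$, and converging to $0$ at both ends. Suppose that $v(s,0)\in\Lambda$ and $(x(s),v(s,1))\in\wt L$ for some map $x:\R\to X$. Then $v=0$, and $x$ takes values in $R$.
\end{proposition}

\begin{proof}
Inside $B_c$ the boundary of $v$ lies on $\R^N\cup i\R^N$. Suppose that $v$ passes through a point $w$ with $|w|=c/2$. The ball of radius $c/3$ about $w$ lies in $B_c$. It misses one of the two planes, because $c/(2\sqrt2)>c/3$, and so does its mirror image in the other plane. Reflect the part of $v$ in these two balls in that other plane. Lelong's inequality for the doubled curve shows that twice the area of $v$ is at least $\pi c^2/9$, a contradiction.

So $v$ stays in $B_{c/2}$. The radial primitive of the symplectic form vanishes on both planes, so the area of $v$ is zero by Stokes' theorem. Thus $v=0$. Finally, $(x(s),0)\in\wt L$ means that $x(s)\in R$.
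\end{proof}

The proposition makes no assumption on $x$, and hence none on the rest of the quilt. Below energy $\pi c^2/18$, the holomorphic quilts with a page attached along $\wt L$ are therefore exactly the quilts with a single seam labelled $L_{02}$, for any number of markings on the other lines. As in Lemma \ref{stab}, the linearized operators differ by an invertible summand, so one quilt is regular exactly when the other is. The number $c$ is at our disposal. Thus any finite collection of structure constants of the $\mu^{\mathbf r|1}$ can be made to agree exactly.

\end{document}
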